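\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{numba}{}[section]
\newtheorem{rem}[numba]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[numba]{Lemma}
\newtheorem{prop}[numba]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\title{A short construction of complexifications around compact subsets
of infinite-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact subset of a real analytic manifold $M$ modeled on a
locally convex space $E$. Dahmen, Gl\"ockner and Schmeding proved that some
open neighborhood of $K$ has a complexification which is a regular topological
space, provided that $M$ is regular and $E_\C$ is normal. We give a short proof
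in which the successive shrinkings of the Bruhat--Whitney method are replaced by
one application of the tube lemma. The proof needs no hypothesis on $E$, and $M$
only has to be Hausdorff. Regularity can likewise be omitted from the uniqueness
theorem for the germ of a complexification around $K$.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}

The changes of charts of a real analytic manifold extend to complex analytic
maps, and one may try to paste open subsets of the complexified modeling space
along these extensions. Two things can go wrong: the identifications may fail
to form an equivalence relation, and the resulting space may fail to be
Hausdorff. Bruhat and Whitney \cite{BW} overcame both problems for paracompact
manifolds of finite dimension, and Patyi and Simon \cite[Theorem~3.2]{PS} treated
paracompact Banach manifolds. For general locally convex modeling spaces, Dahmen,
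Gl\"ockner and Schmeding \cite{DGS} carried out the construction around a compact
set. We use their notion of a complexification.

\paragraph{Definition.}
Suppose that a real analytic manifold $M$, modeled on a locally convex space $E$,
is a subset of a complex analytic manifold $M^*$ modeled on $E_\C$. Call a chart
$\kappa\colon U\to V\subseteq E_\C$ of $M^*$ \emph{adapted} if it restricts to a
chart of $M$ which maps $M\cap U$ onto $E\cap V$. If the domains of the adapted
charts cover $M$, then $M^*$ is a \emph{complexification} of $M$.

\medskip
All manifolds are assumed to be Hausdorff. Our purpose is to give a simple proof
of the following theorem.

\paragraph{Theorem A}
\emph{Every non-empty compact subset $K$ of a real analytic manifold $M$ modeled
on a locally convex space $E$ has an open neighborhood $\Omega\subseteq M$ which
possesses a complexification $\Omega^*$ that is regular as a topological space.}

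\medskip
This contains the main existence result \cite[Theorem~A]{DGS}, where it is also
assumed that $M$ is regular and $E_\C$ is normal. The latter assumption excludes,
for instance, $E=\R^J$ with $J$ uncountable.

The proof in \cite{DGS} first turns the extended changes of charts into mutually
inverse diffeomorphisms. It then builds a series of nested auxiliary open sets,
using normality repeatedly, and ends with separate arguments for the Hausdorff
property and for regularity. The proof in \cite{PS} also starts from
biholomorphic extensions, and selects a neighborhood of each real point subject
to four conditions. Here we take arbitrary extensions, restrict them to
\emph{closed} sets, and let $\sim$ be the union of their graphs. All that is
needed of $\sim$ is expressed by three implications about triples of points.
Near any triple of points lying over $K$, each implication is vacuous, immediate,
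or an instance of the Identity Theorem. The tube lemma makes all of them true on
one neighborhood. A single formula for saturated sets then gives both the
manifold structure and regularity, and the Hausdorff property follows from the
latter.

The same use of the tube lemma removes the regularity hypothesis from
\cite[Theorem~B\,(b)]{DGS}. This is part (b) of the next theorem. Part (a) is
\cite[Theorem~B\,(a)]{DGS}, and is included because it takes only a few more lines.

\paragraph{Theorem B}
\emph{Consider a real analytic manifold $M$ modeled on a locally convex space, a
subset $L\subseteq M$, and complexifications $\Omega_1^*$, $\Omega_2^*$ of open
neighborhoods $\Omega_1,\Omega_2\subseteq M$ of $L$. Assume that
\begin{itemize}
\item[{\rm(a)}] $L=M$, and each $\Omega_j^*$ is paracompact and contains $M$ as a
closed subset; or
\item[{\rm(b)}] $L$ is compact.
\end{itemize}
Then there is a complex analytic diffeomorphism $U_1\to U_2$ between open
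neighborhoods $U_j\subseteq\Omega_j^*$ of $L$ which is the identity on
$U_1\cap\Omega_1$.}

\medskip
The idea of pasting extended charts is that of \cite{BW}. The closest precedent
for our way of shrinking is the proof of the Shrinking Lemma of Fukaya, Oh, Ohta
and Ono \cite{FOOO} in the theory of Kuranishi structures. They also split a
compact set into compact pieces, one in each chart, and show that the gluing
relation becomes transitive on thin neighborhoods of these pieces. Their charts
are locally compact and metrizable, and they argue with relatively compact
shrinkings and convergent subsequences. Closed graphs and the tube lemma take
over this role below. The patching argument for Theorem~B\,(a) is the standard
one from sheaf theory \cite[II.3.3.1]{God}; see also
\cite[Proposition~2.2.19]{GN}. No result of \cite{BW,DGS,FOOO,PS} is used in our
proofs. The applications to Lie groups in \cite{DGS} are not considered here.

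Section~\ref{sec-prel} collects the elementary tools. Theorem~B is proved in
Section~\ref{sec-unique} and Theorem~A in Section~\ref{sec-exists}. These two
sections are independent of each other.

\section{Preliminaries and conventions}\label{sec-prel}

Locally convex spaces, regular spaces and paracompact spaces are understood to be
Hausdorff. The interior of a set $D$ is written $D^0$. A statement holds
\emph{near} a point if it holds on some neighborhood of that point.

\begin{numba}
We use the same differential calculus as \cite{DGS} (see \cite{BS,Gl,GN}). A map
between open subsets of complex locally convex spaces is \emph{complex analytic}
if it is continuous and, near each point $u$, is the pointwise sum of a series
$\sum_k p_k(x-u)$ with continuous homogeneous polynomials $p_k$ of degree $k$.
Compositions of such maps are complex analytic. A real locally convex space $E$
is a closed real subspace of $E_\C=E\oplus iE$, whose elements we call the
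\emph{real points}. A map from an open subset of $E$ to $E$ is \emph{real
analytic} if it has a complex analytic extension, with values in $E_\C$, to an
open subset of $E_\C$.
\end{numba}

Only the local form of the Identity Theorem will be needed.

\begin{lem}[Identity Theorem]\label{identity}
Let $f$ and $g$ be complex analytic maps from an open neighborhood of $u\in E$ in
$E_\C$ to a complex locally convex space. If they agree at the real points near
$u$, then they agree near $u$.
\end{lem}

\begin{proof}
Expand $(f-g)(x)=\sum_k p_k(x-u)$ near $u$. For $v\in E$ we have
$\sum_k t^kp_k(v)=0$ for small real $t$. Applying continuous linear functionals,
we get $p_k(v)=0$ for all $k$. For $v,w\in E$, the polynomial
$\zeta\mapsto p_k(v+\zeta w)$ therefore vanishes on $\R$, hence on $\C$. Thus
$p_k=0$.
\end{proof}

\begin{numba}\label{facts}
We recall two facts about a compact subset $K$ of a Hausdorff space $Y$.
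\begin{itemize}
\item[(a)] Any cover of $K$ by open sets has finitely many members $U_i$ such that
$K=\bigcup_iK_i$ with compact sets $K_i\subseteq U_i$. Indeed, each point of $K$
has a compact neighborhood in $K$ which lies in a member of the cover, and
finitely many of these neighborhoods cover $K$.
\item[(b)] If $Y$ is regular (for example, a locally convex space), then each
neighborhood of $K$ contains a closed neighborhood of $K$. One takes a finite
union of small closed neighborhoods of points of $K$.
\end{itemize}
\end{numba}

\begin{lem}[Tube lemma]\label{tube}
Let $C$ be a compact subset of a Hausdorff space $X$. If a statement about
$(x_1,\dots,x_n)\in X^n$ holds near each point of $C^n$, then it holds on $V^n$
for some open neighborhood $V$ of $C$.
\end{lem}

\begin{proof}
The statement holds on an open set $G\supseteq C^n$. Wallace's theorem
\cite[Theorem~3.2.10]{Eng} says that an open set containing a finite product of
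compact sets contains a product of open neighborhoods of the factors. So there
are open sets $V_\nu\supseteq C$ with $V_1\times\dots\times V_n\subseteq G$. Take
$V:=V_1\cap\dots\cap V_n$.
\end{proof}

\section{Uniqueness of the germ of a complexification}\label{sec-unique}

Theorem~B rests on a topological lemma about patching maps.

\begin{lem}\label{patch}
Let $L$ be a compact subset of a Hausdorff space $Y$, or a closed subset of a
paracompact space $Y$. Let $g_\alpha\colon W_\alpha\to N$ be maps on open sets
$W_\alpha\subseteq Y$ which cover $L$, such that $g_\alpha=g_\beta$ near each
point of $L\cap W_\alpha\cap W_\beta$. Then there are open (possibly empty) sets
$V_\alpha\subseteq W_\alpha$ which cover $L$ and satisfy $g_\alpha=g_\beta$ on
$V_\alpha\cap V_\beta$ for all $\alpha,\beta$.
\end{lem}

\begin{proof}
Let $L$ be compact. By \ref{facts}\,(a), we may assume that there are only
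finitely many indices and that $L=\bigcup_\alpha L_\alpha$ with compact sets
$L_\alpha\subseteq W_\alpha$. For $x\in W_\alpha$ and $y\in W_\beta$, consider
the statement
\[
x=y\ \text{ in } Y\quad\Longrightarrow\quad g_\alpha(x)=g_\beta(y).
\]
It holds near each $(u,v)\in L_\alpha\times L_\beta$: by hypothesis if $u=v$, and
by the Hausdorff property if $u\neq v$. Now apply Lemma~\ref{tube} to the compact
subset $\bigsqcup_\alpha L_\alpha$ of the topological sum
$\bigsqcup_\alpha W_\alpha$.

In the paracompact case, shrink the cover of $Y$ formed by the $W_\alpha$ and
$Y\setminus L$ to get a locally finite family of closed sets
$A_\alpha\subseteq W_\alpha$ whose interiors cover $L$. The points of
$A_\alpha\cap A_\beta$ at which $g_\alpha$ and $g_\beta$ have different germs form
a closed set disjoint from $L$. The union $B$ of these sets is closed, by local
finiteness. Take $V_\alpha:=A_\alpha^0\setminus B$.
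\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p\in L$, and choose adapted charts of $\Omega_1^*$ and $\Omega_2^*$ around
$p$. Their restrictions are charts of $M$, so they differ by a real analytic map.
Extending this map, we obtain a complex analytic map $g_p\colon W_p\to\Omega_2^*$
on an open neighborhood $W_p\subseteq\Omega_1^*$ of $p$ which is the identity on
$W_p\cap\Omega_1$. By Lemma~\ref{identity}, read in charts, the $g_p$ satisfy the
hypothesis of Lemma~\ref{patch}. Hence suitable restrictions of them combine to a
complex analytic map $g$ into $\Omega_2^*$, defined on an open neighborhood of $L$
in $\Omega_1^*$, which fixes the points of $\Omega_1$ in its domain. Exchanging
the indices gives a map $h$ in the opposite direction.

By Lemma~\ref{identity}, there are open neighborhoods $O_j\subseteq\Omega_j^*$ of
$L$ such that $h\circ g=\id$ on $O_1$ and $g\circ h=\id$ on $O_2$. Then $g$ maps
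$U_1:=O_1\cap g^{-1}(O_2)$ bijectively onto $U_2:=O_2\cap h^{-1}(O_1)$, with
inverse $h|_{U_2}$.
\end{proof}

\section{Construction of a complexification around a compact set}
\label{sec-exists}

Let $M$, $E$ and $K$ be as in Theorem~A. We define the gluing relation, restrict
it to a suitable open set, and pass to the quotient.

\begin{numba}[The gluing relation]\label{setup}
By \ref{facts}\,(a), there are finitely many charts $\varphi_i\colon M_i\to E$ of
$M$ and compact sets $K_i\subseteq M_i$ with $K=\bigcup_iK_i$. Let $X$ be the
topological sum of copies $X_i$ of $E_\C$, and regard $\varphi_i$ as a map into
the real points of $X_i$. Put
\[
P:=\bigcup_i\varphi_i(M_i),\qquad C:=\bigcup_i\varphi_i(K_i),\qquad
\pi\colon P\to M,\quad \pi(\varphi_i(p)):=p.
\]
Then $\pi$ is continuous and open, $C$ is compact, and $\pi(C)=K$.

Extend each $\varphi_j\circ\varphi_i^{-1}$ to a complex analytic map
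$\psi_{ij}\colon T_{ij}\to X_j$ on an open set $T_{ij}\subseteq X_i$, taking the
identity for $\psi_{ii}$. After deleting from $T_{ij}$ the real points outside
$\varphi_i(M_i\cap M_j)$, which form a closed subset of $X_i$, we may assume that
the set of real points of $T_{ij}$ is exactly $\varphi_i(M_i\cap M_j)$. By
\ref{facts}\,(b), the compact set $\varphi_i(K_i\cap K_j)$ has a neighborhood
$D_{ij}\subseteq T_{ij}$ which is closed in $X_i$. For $x\in X_i$ and $y\in X_j$,
define
\[
x\sim y\quad:\Longleftrightarrow\quad x\in D_{ij}\ \text{ and }\ \psi_{ij}(x)=y.
\]
This relation has the following properties.
\begin{itemize}
\item[(R1)] It is closed in $X\times X$, since it is a finite union of graphs of
continuous maps from closed subsets of $X$ to Hausdorff spaces.
\item[(R2)] If $x$ is real and $x\sim y$, then $x,y\in P$ and $\pi(x)=\pi(y)$.
This follows from the description of the real points of $T_{ij}$.
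\item[(R3)] If $u\in C\cap X_i$ and $v\in C\cap X_j$ satisfy $\pi(u)=\pi(v)$, then
$u\in D_{ij}^0$ and $\psi_{ij}(u)=v$. Indeed, $\pi(u)\in K_i\cap K_j$.
\end{itemize}
\end{numba}

\begin{lem}\label{key}
There is an open neighborhood $V$ of $C$ in $X$, with
$V_i:=V\cap X_i\subseteq D_{ii}$ for each $i$, such that the following holds for
all $i,j,k$ and all $x\in V_i$, $y\in V_j$, $z\in V_k$:
\begin{itemize}
\item[{\rm(a)}] If $x\sim y$, then $x\in D_{ij}^0$.
\item[{\rm(b)}] If $x,y\in P$ and $\pi(x)=\pi(y)$, then $x\sim y$.
\item[{\rm(c)}] If $x\sim y$ and $x\sim z$, then $y\sim z$.
\end{itemize}
\end{lem}

\begin{proof}
The inclusions $V_i\subseteq D_{ii}$ can be arranged at the end, because $D_{ii}$
is a neighborhood of $C\cap X_i$. By Lemma~\ref{tube}, it thus suffices to verify
(a)--(c) for $(x,y,z)$ near a given point $(u,v,w)\in C^3$, say with $u\in X_i$,
$v\in X_j$ and $w\in X_k$.

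\emph{Case 1: $\pi(u)\neq\pi(v)$.} Then $u\not\sim v$ by (R2), so $x\not\sim y$
near $(u,v)$ by (R1). As $M$ is Hausdorff, we also have $\pi(x)\neq\pi(y)$ for all
$(x,y)\in P\times P$ near $(u,v)$. Hence (a)--(c) hold vacuously.

\emph{Case 2: $\pi(u)=\pi(v)$.} By (R3), all $x$ near $u$ lie in $D_{ij}^0$. This
gives (a). It also gives (b), since under the hypothesis of (b) we have
$\psi_{ij}(x)=\varphi_j(\pi(x))=\varphi_j(\pi(y))=y$.

If $\pi(u)\neq\pi(w)$, then $x\not\sim z$ near $(u,w)$ as in Case~1, and (c) is
vacuous. Otherwise, (R3) yields $u\in D_{ik}^0$ and
$\psi_{ij}(u)=v\in D_{jk}^0$. The complex analytic maps
$\psi_{jk}\circ\psi_{ij}$ and $\psi_{ik}$ are then defined near $u$, and both
equal $\varphi_k\circ\pi$ at the real points near $u$. By Lemma~\ref{identity},
they agree near $u$. So, if $x$ is near $u$, $y$ is near $v$, $x\sim y$ and
$x\sim z$, then $y\in D_{jk}$ and
\[
\psi_{jk}(y)=\psi_{jk}(\psi_{ij}(x))=\psi_{ik}(x)=z.
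\]
This proves (c).
\end{proof}

On $V$, the relation $\sim$ is reflexive, because $V_i\subseteq D_{ii}$ and
$\psi_{ii}=\id$. Lemma~\ref{key}\,(c) with $z=x$ shows that it is symmetric, and
then (c) is transitivity. Give $\Omega^*:=V/{\sim}$ the quotient topology, and let
$q\colon V\to\Omega^*$ be the quotient map. Each $q|_{V_i}$ is injective, again
because $\psi_{ii}=\id$.

\begin{prop}\label{quotient}
The space $\Omega^*$ is regular, and the maps
$\kappa_i:=(q|_{V_i})^{-1}\colon q(V_i)\to V_i$ form a complex analytic atlas for
it.
\end{prop}

\begin{proof}
For any $A\subseteq V_j$, the definition of $\sim$ and Lemma~\ref{key}\,(a) give
\begin{equation}\label{sat}
V_i\cap q^{-1}(q(A))
\;=\;V_i\cap D_{ij}\cap\psi_{ij}^{-1}(A)
\;=\;V_i\cap D_{ij}^0\cap\psi_{ij}^{-1}(A).
\end{equation}
If $A$ is open, then so is the last set in \eqref{sat}, for each $i$. Hence $q$ is
an open map, and each $\kappa_i$ is a homeomorphism defined on an open subset of
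$\Omega^*$. The change of charts $\kappa_j\circ\kappa_i^{-1}$ is a restriction of
$\psi_{ij}$ to an open set, and thus complex analytic.

If $A\subseteq V_j$ is closed in $X_j$, then the middle set in \eqref{sat} is
closed in $V_i$ for each $i$, so $q(A)$ is closed in $\Omega^*$. In particular,
points of $\Omega^*$ are closed. Moreover, let $x\in V_j$ and let $W$ be a
neighborhood of $q(x)$. As $X_j$ is regular, $x$ has a neighborhood
$A\subseteq V_j\cap q^{-1}(W)$ which is closed in $X_j$. Then $q(A)$ is a closed
neighborhood of $q(x)$ contained in $W$. Thus $\Omega^*$ is regular, and in
particular Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem A]
The set $\Omega:=\pi(V\cap P)$ is open in $M$ and contains $\pi(C)=K$. Since
$V_i\subseteq T_{ii}$, the real points of $V$ are precisely the points of
$V\cap P$. For $x\in V\cap P$ and $y\in V$, property (R2) and Lemma~\ref{key}\,(b)
show that
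\[
q(x)=q(y)\quad\Longleftrightarrow\quad y\in P\ \text{ and }\ \pi(x)=\pi(y).
\]
Hence $\pi(x)\mapsto q(x)$ is a well-defined injection $\Omega\to\Omega^*$. We use
it to regard $\Omega$ as a subset of $\Omega^*$, and the same equivalence gives
$q^{-1}(\Omega)=V\cap P$. Consequently $\Omega\cap q(V_i)=\pi(V_i\cap P)$. This is
an open subset of $M_i$ on which $\kappa_i$ coincides with $\varphi_i$, and it is
mapped onto the set $V_i\cap P$ of real points of $V_i$. So every $\kappa_i$ is
adapted. Together with Proposition~\ref{quotient}, this shows that $\Omega^*$ is a
regular complexification of $\Omega$.
\end{proof}

\begin{rem}
The set $\Omega$ is closed in $\Omega^*$, because $q^{-1}(\Omega)$ is the set of
real points of $V$. Being a subspace of $\Omega^*$, it is also regular, even if
$M$ is not.
\end{rem}

\end{document}
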